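\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tcolorbox}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\top}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Covariance Estimation under Adversarial Corruption and Heavy Tails: A Short Proof via the Parallelogram Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Abdalla and Zhivotovskiy on optimal dimension-free covariance estimation from a corrupted sample, under $L_p-L_2$ norm equivalence with $p \ge 4$. By the scalar Bernstein inequality and Fubini's theorem, the trimmed mean of the squared marginals is accurate in all directions outside a set of small Gaussian measure. The parallelogram law then expresses an arbitrary direction through three accurate ones. The argument treats all $p \ge 4$ at once and needs no empirical process theory and no smoothing estimates. The estimator depends only on the corruption and confidence levels.
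\end{abstract}

\section{Introduction}

How accurately can a covariance matrix $\Sigma$ be recovered from $N$ observations? For Gaussian data, Koltchinskii and Lounici \cite{KL} showed that the error of the sample covariance matrix in the operator norm is governed by the \emph{effective rank}
\[
\mathbf{r}(\Sigma) = \frac{\tr(\Sigma)}{\|\Sigma\|}.
\]
Their guarantee does not survive heavy tails or a single corrupted observation.

For heavy-tailed data, the Gaussian rate was approached through the work of Catoni and Giulini \cite{Catoni,CG,Giulini} and of Mendelson and Zhivotovskiy \cite{MZ}. For contaminated data, dimension-dependent rates were found by Chen, Gao and Ren \cite{CGR}. Abdalla and Zhivotovskiy \cite{AZ}, and in parallel work Oliveira and Rico \cite{OR}, obtained the optimal dimension-free rate in the presence of both difficulties. The purpose of this paper is to give an elementary proof of that result.

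We first fix the model. A zero mean random vector $X$ in $\R^d$ with covariance $\Sigma \neq 0$ satisfies the $L_p-L_2$ \emph{norm equivalence} if
\begin{equation}
\label{eq:equiv}
(\E|\langle X, v\rangle|^{q})^{1/q} \le \kappa(q)(\E\langle X, v\rangle^{2})^{1/2} \quad \text{for all } v \in \R^d \text{ and } 4 \le q \le p,
\end{equation}
where $\kappa(\cdot)$ is non-decreasing.\footnote{In \cite{AZ} the inequality is also stated for $2 \le q < 4$. These values do not enter the bound, and \eqref{eq:equiv} covers them with $\kappa(q) = \kappa(4)$.} We write $\kappa = \kappa(4)$. Let $X_1, \ldots, X_N$ be independent copies of $X$. A sample $\widetilde X_1, \ldots, \widetilde X_N$ is $\eta$-\emph{corrupted} if $\widetilde X_i \neq X_i$ for at most $\eta N$ indices. The corruption may depend on $X_1, \ldots, X_N$ in any way.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C > 0$ with the following property. For $\eta \in [0,1]$ and $\delta \in (0,1)$, there is an estimator $\widehat\Sigma_{\eta,\delta} = \widehat\Sigma_{\eta,\delta}(\widetilde X_1, \ldots, \widetilde X_N)$, depending on no other parameter, such that whenever $X$ satisfies \eqref{eq:equiv} with $p \ge 4$, the sample is $\eta$-corrupted and $N \ge C\kappa^4\mathbf{r}(\Sigma)$, with probability at least $1 - \delta$,
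\[
\big\|\widehat\Sigma_{\eta,\delta} - \Sigma\big\| \le C\|\Sigma\|\left(\kappa^2\sqrt{\frac{\mathbf{r}(\Sigma) + \log(1/\delta)}{N}} + \kappa(p)^2\eta^{1 - 2/p}\right).
\]
\end{theorem}

This contains the upper bound of \cite[Theorem 1]{AZ}, where the leading constant may depend on $\kappa$ and the sample size is at least $c(p)(\mathbf{r}(\Sigma) + \log(1/\delta))$, with $c(p)$ depending on $p$ and $\kappa(p)$. The matching lower bound, which is the other assertion of that theorem, is stated precisely and proved in Section \ref{sec:optimality}.

The estimator is built from trimmed means. For $z \in [0,\infty)^N$ and an integer $k \ge 0$, set
\[
T_k(z) = \frac{1}{N}\min_{J \subseteq [N],\ |J| \le k}\ \sum_{i \notin J} z_i .
\]
Thus $T_k$ discards the $k$ largest coordinates. For an integer $m \ge 1$ and $v \in \R^d$, define
\begin{equation}
\label{eq:Q}
Q_m(v) = T_{3m}\Big(\big(\langle \widetilde X_i, v\rangle^2\big)_{i=1}^N\Big), \qquad \tau_m = T_{3m}\Big(\big(\|\widetilde X_i\|^2\big)_{i=1}^N\Big).
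\end{equation}
We choose $m$ from the data and output the matrix whose quadratic form is closest to $Q_m$ on the unit sphere. Apart from the normalization and the rule for choosing $m$, this is the estimator of Oliveira and Rico \cite{OR}, which has antecedents in \cite{LM,Mendelson}. The rate in Theorem \ref{thm:main}, including the dependence on $\kappa$, is also in \cite{OR}. Our contribution is the proof, and it should be compared with the following arguments.
\begin{itemize}
\item \textbf{The original proof.} In \cite{AZ}, the case $p = 4$ is handled by the PAC-Bayesian inequality. The case $p > 4$ uses a second estimator, Talagrand's inequality, and a dimension-free Bai--Yin theorem that extends the work of Tikhomirov \cite{Tikhomirov}. We neither use nor reprove that Bai--Yin theorem.

\item \textbf{Gaussian smoothing.} The proof in \cite{OR} is the simplest one we know for all $p \ge 4$. It bounds two suprema over the sphere, a counting process and a truncated process. Each is compared with a smoothed version, which is controlled by a PAC-Bayesian Bernstein inequality. Oliveira, Rico and Thompson \cite{ORT} simplify parts of this scheme and extend it to tensors. They keep the two processes and the estimates of the smoothing error, and they take an estimator of the effective rank as given. None of these ingredients is needed below.

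\item \textbf{Generic chaining.} Bartl and Mendelson \cite{BM} also reduce uniform estimation to scalar estimation, for much more general classes of functions. Their procedure runs along an admissible sequence, which requires approximate knowledge of the $L_2$ distances, and its corruption term is $\sqrt{\eta}$.
\end{itemize}

The main step is the following bound, in which
\[
\eps_q(m,t) = 18\left(\kappa^2\sqrt{\frac{t}{N}} + \kappa(q)^2\Big(\frac{m}{N}\Big)^{1 - 2/q}\right).
\]

\begin{theorem}[A dimension-free uniform bound for trimmed means]
\label{thm:uniform}
Let $X$ satisfy \eqref{eq:equiv}. Fix $q \in [4,p]$, an integer $m \ge \eta N$ and a real number $t$ with $20 \le t \le m$. Put $\eps = \eps_q(m,t)$. With probability at least $1 - 2e^{-t/2}$, for every $\eta$-corruption of the sample and every $v \in S^{d-1}$,
\[
|Q_m(v) - v^\top\Sigma v| \le \eps\left(v^\top\Sigma v + \frac{16\tr(\Sigma)}{t}\right) \qquad \text{and} \qquad |\tau_m - \tr(\Sigma)| \le \eps\tr(\Sigma).
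\]
\end{theorem}

\paragraph{Practical considerations.} As in \cite{AZ,OR}, the estimator involves a supremum over the sphere, and we make no claim about computing it efficiently.

\paragraph{Technical overview.} In a fixed direction, the trimmed mean fails with probability of order $e^{-t}$. So, for most samples, the directions where it fails form a set of Gaussian measure of order $e^{-t/2}$ at most. Such a set stays small after a shift by a vector $u$ of length $\sqrt{t}/2$. Hence there is a point $g$ such that none of $g$, $g + u$, $g - u$ is in this set. The identity
\begin{equation}
\label{eq:parallelogram}
2\langle x, u\rangle^2 + 2\langle x, g\rangle^2 = \langle x, g + u\rangle^2 + \langle x, g - u\rangle^2
\end{equation}
then transfers accuracy to $u$, because trimmed means are additive up to a change in the number of discarded points.

Two older ideas lie behind this. Perturbing a direction by a Gaussian vector and paying for a change of measure is the basis of the PAC-Bayesian arguments in \cite{Catoni,CG,Giulini,Zhivotovskiy}, and of the proof of the dual Sudakov inequality in \cite[Section 3.3]{LT}. Recovering a polynomial at an arbitrary point from its values at a few random points is known in computer science as self-correction \cite{BLR,GLRSW}. Combining them lets us use one perturbation in place of an average over perturbations, so there is no smoothing error to estimate.

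\paragraph{Structure of the paper.} Section \ref{sec:uniform} proves Theorem \ref{thm:uniform}. Section \ref{sec:main} chooses the trimming level and deduces Theorem \ref{thm:main}. Section \ref{sec:optimality} contains the lower bound.

\paragraph{Notation.} We write $[N] = \{1, \ldots, N\}$, and $\|\cdot\|$ is the Euclidean norm or the operator norm. The unit sphere is $S^{d-1}$, the standard basis is $e_1, \ldots, e_d$, and $\mathbb{S}_+^d$ is the cone of positive semi-definite matrices. The standard Gaussian measure on $\R^d$ is $\gamma$. We abbreviate $\sigma(v) = v^\top\Sigma v$.

\section{Proof of Theorem \ref{thm:uniform}}
\label{sec:uniform}

\subsection{Trimmed means in one dimension}

The quantity $T_k(z)$ is positively homogeneous in $z$ and non-increasing in $k$. We need three more deterministic properties.

\begin{lemma}
\label{lem:additive}
For $y, z \in [0,\infty)^N$ and integers $k, l \ge 0$,
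\[
T_k(y) + T_k(z) \le T_k(y + z) \qquad \text{and} \qquad T_{k+l}(y + z) \le T_k(y) + T_l(z).
\]
If $y$ and $z$ differ in at most $l$ coordinates, then $T_{k+l}(y) \le T_k(z)$.
\end{lemma}

\begin{proof}
The minimum of a sum is at least the sum of the minima, which is the first inequality. For the second, discard the union of the optimal sets for $T_k(y)$ and $T_l(z)$. For the third, discard the optimal set for $T_k(z)$ and the coordinates where $y$ and $z$ differ.
\end{proof}

The next lemma is the standard comparison of a trimmed mean with a truncated mean, as in \cite{LM,OR}. It uses Bernstein's inequality \cite[Section 2.8]{BLM} in the following form. If $S$ is the average of $N$ i.i.d.\ random variables with values in $[0,L]$ and variance at most $V$, then with probability at least $1 - 2e^{-t}$,
\[
|S - \E S| \le \sqrt{\frac{2Vt}{N}} + \frac{2Lt}{3N}.
\]

\begin{lemma}
\label{lem:scalar}
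Let $q \ge 4$, and let $Z_1, \ldots, Z_N$ be independent copies of a random variable $Z \ge 0$ with mean $\mu$ such that $\|Z\|_{L_2} \le \kappa^2\mu$ and $\|Z\|_{L_{q/2}} \le \kappa(q)^2\mu$. Let $m$ be an integer and $0 < t \le m$. With probability at least $1 - 3e^{-t}$,
\[
|T_k(Z_1, \ldots, Z_N) - \mu| \le \eps_q(m,t)\,\mu \qquad \text{for all } m \le k \le 5m.
\]
\end{lemma}

\begin{proof}
The case $\mu = 0$ is trivial, so let $\mu = 1$. Set $L = 3\kappa(q)^2(N/m)^{2/q}$, so that $\E(Z/L)^{q/2} \le m/(9N)$. This gives
\[
\Pr(Z > L) \le \frac{m}{9N} \qquad \text{and} \qquad 0 \le 1 - \E\min\{Z, L\} \le \E Z\ind{Z > L} \le \frac{Lm}{9N}.
\]
The probability that at least $m$ of the $Z_i$ exceed $L$ is at most $\binom{N}{m}\big(\frac{m}{9N}\big)^m \le (e/9)^m \le e^{-t}$. Outside this event, the average $S = \frac1N\sum_{i=1}^N\min\{Z_i, L\}$ satisfies
\[
S - \frac{kL}{N} \le T_k(Z_1, \ldots, Z_N) \le S \qquad \text{for all } k \ge m.
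\]
Apply Bernstein's inequality to $S$ with $V = \kappa^4$. With probability at least $1 - 3e^{-t}$, for $m \le k \le 5m$,
\[
|T_k(Z_1, \ldots, Z_N) - 1| \le \kappa^2\sqrt{\frac{2t}{N}} + \Big(\frac23 + \frac19 + 5\Big)\frac{Lm}{N} \le \eps_q(m,t). \qedhere
\]
\end{proof}

\subsection{Shifting a set of small Gaussian measure}

\begin{lemma}
\label{lem:shift}
Let $t \ge 20$ and let $B \subseteq \R^d$ be a Borel set with $\gamma(B) \le 3e^{-t/2}$. For every $u \in \R^d$ with $\|u\|^2 \le t/4$, there is $g \in \R^d$ such that
\[
g,\ g + u,\ g - u \notin B \qquad \text{and} \qquad \sigma(g) \le 2\tr(\Sigma).
\]
\end{lemma}

\begin{proof}
Let $G$ have law $\gamma$. For $w \in \{0, u, -u\}$, the Cauchy--Schwarz inequality gives
\[
\Pr(G + w \in B) = \E\,\ind{G \in B}e^{\langle G, w\rangle - \|w\|^2/2} \le \gamma(B)^{1/2}e^{\|w\|^2/2} \le \sqrt{3}\,e^{-t/8} < \frac16.
\]
Since $\E\sigma(G) = \tr(\Sigma)$, Markov's inequality gives $\Pr(\sigma(G) > 2\tr(\Sigma)) \le 1/2$. The four probabilities sum to less than one.
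\end{proof}

\subsection{From most directions to all directions}

We now prove Theorem \ref{thm:uniform}. Let $F_k(\theta) = T_k\big((\langle X_i, \theta\rangle^2)_{i=1}^N\big)$ be the trimmed mean of the \emph{uncorrupted} sample. It is jointly continuous in the sample and in $\theta$. Consider the random set
\[
B = \Big\{\theta \in \R^d : |F_k(\theta) - \sigma(\theta)| > \eps\sigma(\theta) \text{ for some } m \le k \le 5m\Big\}.
\]
Lemma \ref{lem:scalar} with $Z = \langle X, \theta\rangle^2$ shows that $\Pr(\theta \in B) \le 3e^{-t}$ for each fixed $\theta$. By Fubini's theorem, $\E\gamma(B) \le 3e^{-t}$. By Markov's inequality, $\gamma(B) \le 3e^{-t/2}$ with probability at least $1 - e^{-t/2}$. Fix a sample for which this holds.

Given $v \in S^{d-1}$, put $u = \sqrt{t}\,v/2$ and take $g$ from Lemma \ref{lem:shift}. Since $m \ge \eta N$, the last part of Lemma \ref{lem:additive} gives
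\begin{equation}
\label{eq:corruption}
F_{4m}(u) \le Q_m(u) \le F_{2m}(u).
\end{equation}
Let $z \in [0,\infty)^N$ be the vector whose $i$-th coordinate is the common value of the two sides of \eqref{eq:parallelogram} at $x = X_i$. By the first two inequalities of Lemma \ref{lem:additive},
\begin{align*}
2F_{2m}(u) + 2F_{2m}(g) &\le T_{2m}(z) \le F_m(g + u) + F_m(g - u), \\
2F_{4m}(u) + 2F_{m}(g) &\ge T_{5m}(z) \ge F_{5m}(g + u) + F_{5m}(g - u).
\end{align*}
As $g$ and $g \pm u$ lie outside $B$, each trimmed mean at these points equals the corresponding value of $\sigma$ up to a relative error $\eps$. Moreover, $\sigma(g + u) + \sigma(g - u) = 2\sigma(u) + 2\sigma(g)$. Together with \eqref{eq:corruption}, this yields
\[
|Q_m(u) - \sigma(u)| \le \eps\big(\sigma(u) + 2\sigma(g)\big) \le \eps\big(\sigma(u) + 4\tr(\Sigma)\big).
\]
Dividing by $t/4$ gives the first bound.

For the second, Minkowski's inequality shows that $Z = \|X\|^2 = \sum_{j}\langle X, e_j\rangle^2$ satisfies the assumptions of Lemma \ref{lem:scalar} with $\mu = \tr(\Sigma)$. As in \eqref{eq:corruption}, $\tau_m$ lies between the trimmed means $T_{4m}$ and $T_{2m}$ of $(\|X_i\|^2)_{i=1}^N$. So the second bound fails with probability at most $3e^{-t} \le e^{-t/2}$. \qed

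\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Theorem \ref{thm:uniform} gives the desired rate when $t$ is of order $\mathbf{r}(\Sigma) + \log(1/\delta)$ and $m$ is of order $t + \eta N$. Since $\mathbf{r}(\Sigma)$ is unknown, we increase $m$ until it reaches an empirical version of the effective rank.

\medskip
\begin{tcolorbox}
The estimator in Theorem \ref{thm:main}
\begin{enumerate}
\item Set $t_0 = 20 + 2\log(1/\delta)$ and $m_0 = \lceil\max\{\eta N, t_0\}\rceil$.
\item With $Q_m$ and $\tau_m$ as in \eqref{eq:Q} and $s_m = \sup_{v \in S^{d-1}}Q_m(v)$, let $\widehat m$ be the smallest integer $m \ge m_0$ such that $m s_m \ge \tau_m$.
\item Output a minimizer $\widehat\Sigma_{\eta,\delta}$ of $\sup_{v \in S^{d-1}}|Q_{\widehat m}(v) - v^\top A v|$ over $A \in \mathbb{S}_+^d$.
\end{enumerate}
\end{tcolorbox}

The integer $\widehat m$ exists because $\tau_m = 0$ once $3m \ge N$. The minimizers in the last step form a non-empty compact convex set, and for definiteness we take the one of least Frobenius norm.

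\begin{proof}[Proof of Theorem \ref{thm:main}]
The procedure is scale equivariant, so assume that $\|\Sigma\| = 1$ and write $r = \tr(\Sigma) = \mathbf{r}(\Sigma) \ge 1$. Set
\[
t = \max\{t_0, r/2\}, \qquad m_1 = \lceil\max\{\eta N, t\}\rceil, \qquad m_2 = 4m_1.
\]
Let $q = 4$ if $\eta N \le t$, and $q = p$ otherwise. Put $\Delta = 33\,\eps_q(m_2, t)$. Since $m_2 \le 5\max\{\eta N, t\}$ and $t \le 20(r + \log(1/\delta))$, in both cases there is an absolute constant $C_1$ such that
\begin{equation}
\label{eq:Delta}
\Delta \le C_1\left(\kappa^2\sqrt{\frac{r + \log(1/\delta)}{N}} + \kappa(p)^2\eta^{1 - 2/p}\right).
\end{equation}

Apply Theorem \ref{thm:uniform} with the parameters $(q, m_1, t)$ and $(q, m_2, t)$, and with $(4, m, m)$ for every integer $m \in [m_0, r/2)$. All these conclusions hold together except with probability
\[
4e^{-t/2} + 2\sum_{m \ge m_0}e^{-m/2} \le 10e^{-t_0/2} \le \delta.
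\]
We work on the event where they hold. As $1 + 16r/t \le 33$, the first two applications give
\begin{equation}
\label{eq:two}
\sup_{v \in S^{d-1}}|Q_m(v) - \sigma(v)| \le \Delta \quad \text{and} \quad \tau_m \le (1 + \Delta)r \qquad \text{for } m \in \{m_1, m_2\}.
\end{equation}

\emph{Upper bound on $Q_{\widehat m}$.} Let $m_0 \le m < r/2$. Then $\eps = \eps_4(m,m) = 36\kappa^2\sqrt{m/N}$ is at most $1/35$, provided that $N \ge C\kappa^4 r$ with $C$ large enough. Hence
\[
m s_m \le (1 + \eps)m + 16\eps r < \frac{1 + 33\eps}{2}\,r \le (1 - \eps)r \le \tau_m,
\]
so the rule does not stop at $m$. Therefore $\widehat m \ge \max\{m_0, \lceil r/2\rceil\} = m_1$. By monotonicity and \eqref{eq:two}, $Q_{\widehat m} \le Q_{m_1} \le \sigma + \Delta$ on $S^{d-1}$.

\emph{Lower bound on $Q_{\widehat m}$.} If $\Delta > 1/3$, then $Q_{\widehat m} \ge 0 \ge \sigma - 3\Delta$ on $S^{d-1}$. If $\Delta \le 1/3$, then \eqref{eq:two} and $m_2 \ge 2r$ give
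\[
m_2 s_{m_2} \ge 2r(1 - \Delta) \ge (1 + \Delta)r \ge \tau_{m_2}.
\]
Thus $\widehat m \le m_2$, and $Q_{\widehat m} \ge Q_{m_2} \ge \sigma - \Delta$ on $S^{d-1}$.

We have shown that $|Q_{\widehat m} - \sigma| \le 3\Delta$ on $S^{d-1}$. Since $\Sigma$ is a candidate in the last step of the procedure, the triangle inequality gives $\|\widehat\Sigma_{\eta,\delta} - \Sigma\| \le 6\Delta$. The theorem follows from \eqref{eq:Delta}.
\end{proof}

\begin{remark}
\label{rem:best}
The estimator does not involve $p$, so $\kappa(p)^2\eta^{1 - 2/p}$ can be replaced in Theorem \ref{thm:main} by $\inf_{4 \le q \le p}\kappa(q)^2\eta^{1 - 2/q}$. For sub-Gaussian distributions $\kappa(q)$ is of order $\sqrt{q}$, and for $0 < \eta \le e^{-2}$ the choice $q = 2\log(1/\eta)$ gives the rate $\eta\log(1/\eta)$.
\end{remark}

\section{Optimality}
\label{sec:optimality}

A lower bound requires a class of distributions that is not too small. For instance, if $d = 1$ and $\kappa = 1$, then $|X|$ is constant and the variance can be recovered exactly for $\eta < 1/2$. As in \cite[Section 5]{AZ}, we consider classes that contain the Gaussian distributions, which is ensured by $\kappa(q) \ge \sqrt{q}$. Define
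\[
\rho = \min\Big\{1,\ \inf_{4 \le q \le p}\kappa(q)^2\eta^{1 - 2/q}\Big\}.
\]
The infimum is the corruption term of Theorem \ref{thm:main} at the best available exponent (Remark \ref{rem:best}), and $1$ is the relative error of the zero matrix. The next result therefore shows that the rate cannot be improved, up to a factor depending only on $\kappa$. Its proof uses standard testing arguments \cite[Chapter 2]{Tsybakov}. Related bounds appear in \cite{AZ,Lounici,ORT}.

\begin{proposition}
\label{prop:lower}
Let $p \ge 4$ and $\kappa(q) \ge \sqrt{q}$ for $4 \le q \le p$. Let $r \in [d]$, $\eta \in [0,1]$, $0 < \delta \le 1/8$ and $N \ge r + \log(1/\delta)$. For every estimator $\widehat\Sigma$, there are a zero mean distribution satisfying \eqref{eq:equiv} with $\mathbf{r}(\Sigma) \le r$ and an $\eta$-corruption such that, with probability greater than $\delta$,
\[
\|\widehat\Sigma - \Sigma\| \ge \frac{\|\Sigma\|}{24}\left(\sqrt{\frac{r + \log(1/\delta)}{N}} + \rho\right).
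\]
\end{proposition}

\begin{proof}
It suffices to obtain each of the two terms separately, with the constant $1/12$.

\emph{The sampling term.} Set $\alpha = \frac13\sqrt{(r + \log(1/\delta))/N} \le 1/3$. Let $\Pi$ be the orthogonal projection onto the first $r$ coordinates. Let $U$ be a maximal subset of $\{\pm r^{-1/2}\}^r \subset \R^d$ such that $|\langle u, u'\rangle| \le 1/2$ for distinct $u, u' \in U$. By Hoeffding's inequality, for each $u$ the fraction of points $u'$ of the cube with $|\langle u, u'\rangle| > 1/2$ is at most $2e^{-r/8}$. Maximality gives $|U| \ge e^{r/8}/2$.

For $u \in U \cup \{0\}$, let $P_u$ be the law of an uncorrupted zero mean Gaussian sample with covariance $\Sigma_u = \Pi + \alpha uu^\top$. These matrices have effective rank at most $r$, norm at most $4/3$, and mutual distances at least $3\alpha/4$. So the events $A_u = \{\|\widehat\Sigma - \Sigma_u\| < 3\alpha/8\}$ are disjoint.

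Suppose that $P_u(A_u) \ge 1 - \delta$ for all $u \in U \cup \{0\}$. Then $P_0(A_u) \le \delta/|U|$ for some $u \in U$. A one-dimensional Gaussian integral gives $\int(dP_u/dP_0)^2\,dP_0 = (1 - \alpha^2)^{-N/2} \le e^{N\alpha^2}$. By the Cauchy--Schwarz inequality,
\[
(7/8)^2 \le P_u(A_u)^2 \le P_0(A_u)e^{N\alpha^2} \le 2\delta e^{-r/8}e^{N\alpha^2} \le 2\delta^{8/9} < 1/2,
\]
a contradiction. Hence, under some $P_u$, the error is at least $3\alpha/8 \ge \alpha\|\Sigma_u\|/4$ with probability greater than $\delta$.

\emph{The corruption term.} Assume that $\eta > 0$. Let $\xi$ be a uniform random sign, and let $b$ be an independent Bernoulli variable with mean $\eta/2$. Consider
\[
X' = \xi e_1 \qquad \text{and} \qquad X = \xi\sqrt{1 + \frac{\rho b}{2\eta}}\;e_1.
\]
Their covariance matrices are $e_1e_1^\top$ and $(1 + \rho/4)e_1e_1^\top$. Both satisfy \eqref{eq:equiv}, because $\E\|X\|^2 \ge 1$ and, for $4 \le q \le p$,
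\[
(\E\|X\|^q)^{2/q} \le 1 + \frac{\rho}{2\eta}\,\eta^{2/q} \le 1 + \frac{\kappa(q)^2}{2} \le \kappa(q)^2.
\]
By Markov's inequality, $\sum_{i}b_i \le \eta N$ with probability at least $1/2$, independently of the signs. On this event, the adversary can turn the sample $(X_i)$ into $(X_i')$.

If the error on the uncorrupted sample $(X_i')$ is at least $\rho/8$ with probability greater than $\delta$, we are done. Otherwise, under the law of $X$ and this corruption, the error exceeds $\rho/8 \ge \rho\|\Sigma\|/10$ with probability at least $(1 - \delta)/2 > \delta$.
\end{proof}

The proof also applies when \eqref{eq:equiv} is required for all $q \ge 4$. For $\kappa(q) = \sqrt{q}$ we have $q\eta^{-2/q} \ge 2\log(1/\eta)$ for every $q$, so $\rho \ge 2\eta\log(1/\eta)$. Thus the sub-Gaussian rate in Remark \ref{rem:best} is optimal as well.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AZ}
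P.~Abdalla and N.~Zhivotovskiy.
\newblock Covariance estimation: Optimal dimension-free guarantees for adversarial corruption and heavy tails.
\newblock {\em Journal of the European Mathematical Society}, 28(4):1809--1847, 2026. arXiv:2205.08494.

\bibitem{BM}
D.~Bartl and S.~Mendelson.
\newblock Uniform mean estimation via generic chaining.
\newblock arXiv:2502.15116, 2025.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld.
\newblock Self-testing/correcting with applications to numerical problems.
\newblock {\em Journal of Computer and System Sciences}, 47(3):549--595, 1993.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\newblock {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}.
\newblock Oxford University Press, 2013.

\bibitem{Catoni}
O.~Catoni.
\newblock PAC-Bayesian bounds for the Gram matrix and least squares regression with a random design.
\newblock arXiv:1603.05229, 2016.

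\bibitem{CG}
O.~Catoni and I.~Giulini.
\newblock Dimension-free PAC-Bayesian bounds for matrices, vectors, and linear least squares regression.
\newblock arXiv:1712.02747, 2017.

\bibitem{CGR}
M.~Chen, C.~Gao, and Z.~Ren.
\newblock Robust covariance and scatter matrix estimation under Huber's contamination model.
\newblock {\em The Annals of Statistics}, 46(5):1932--1960, 2018.

\bibitem{GLRSW}
P.~Gemmell, R.~Lipton, R.~Rubinfeld, M.~Sudan, and A.~Wigderson.
\newblock Self-testing/correcting for polynomials and for approximate functions.
\newblock In {\em Proceedings of the 23rd ACM Symposium on Theory of Computing}, 1991.

\bibitem{Giulini}
I.~Giulini.
\newblock Robust dimension-free Gram operator estimates.
\newblock {\em Bernoulli}, 24(4B):3864--3923, 2018.

\bibitem{KL}
V.~Koltchinskii and K.~Lounici.
\newblock Concentration inequalities and moment bounds for sample covariance operators.
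\newblock {\em Bernoulli}, 23(1):110--133, 2017.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
\newblock {\em Probability in Banach Spaces: Isoperimetry and Processes}.
\newblock Springer, 1991.

\bibitem{Lounici}
K.~Lounici.
\newblock High-dimensional covariance matrix estimation with missing observations.
\newblock {\em Bernoulli}, 20(3):1029--1058, 2014.

\bibitem{LM}
G.~Lugosi and S.~Mendelson.
\newblock Robust multivariate mean estimation: The optimality of trimmed mean.
\newblock {\em The Annals of Statistics}, 49(1):393--410, 2021.

\bibitem{Mendelson}
S.~Mendelson.
\newblock Approximating $L_p$ unit balls via random sampling.
\newblock {\em Advances in Mathematics}, 386, 2021.

\bibitem{MZ}
S.~Mendelson and N.~Zhivotovskiy.
\newblock Robust covariance estimation under $L_4-L_2$ norm equivalence.
\newblock {\em The Annals of Statistics}, 48(3):1648--1664, 2020.

\bibitem{OR}
R.~I. Oliveira and Z.~F. Rico.
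\newblock Improved covariance estimation: Optimal robustness and sub-Gaussian guarantees under heavy tails.
\newblock {\em The Annals of Statistics}, 52(5):1953--1977, 2024.

\bibitem{ORT}
R.~I. Oliveira, Z.~F. Rico, and P.~Thompson.
\newblock Robust dimension-free estimation of simple random tensors: optimal guarantees under heavy tails and adversarial contamination.
\newblock arXiv:2609.00675, 2026.

\bibitem{Tikhomirov}
K.~Tikhomirov.
\newblock Sample covariance matrices of heavy-tailed distributions.
\newblock {\em International Mathematics Research Notices}, 2018(20):6254--6289, 2018.

\bibitem{Tsybakov}
A.~B. Tsybakov.
\newblock {\em Introduction to Nonparametric Estimation}.
\newblock Springer, 2009.

\bibitem{Zhivotovskiy}
N.~Zhivotovskiy.
\newblock Dimension-free bounds for sums of independent matrices and simple tensors via the variational principle.
\newblock arXiv:2108.08198, 2021.

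\end{thebibliography}
}

\end{document}
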